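\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1:}\par\nopagebreak\medskip}
\newcommand{\sublead}[1]{\bigskip\noindent{\it #1}:\par\nopagebreak\medskip}
\newcommand{\done}{\hspace*{\fill}$\Box$\par\medskip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\den}{den}

\begin{document}

\begin{center}
{\Large\bf THE BLOCK RELATION\\[4pt] WITHOUT A PRIORITY ARGUMENT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Mathematics Subject Classification}: 03D45 (primary), 03C57 (secondary)\\
{\it Keywords and phrases}: computable linear order, block relation, back-and-forth, self-embedding

\heading{Abstract}

Two points of a linear order lie in the same block if only finitely many points separate them. Moses proved that a computable linear order whose blocks are densely ordered, and which has no infinite, strongly $\eta$-like interval, has a computable copy in which lying in different blocks is a computably enumerable relation. We give a short proof of this theorem that uses no priority argument. Cantor's back-and-forth procedure, equipped with a single counter, identifies the order with a $\Sigma_2$ subset of $\mathbb{Q}\times\mathbb{Z}$. The copy is then built on an approximation to this set, each element being moved at most once.

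\heading{Introduction}

The formula that defines a relation limits how complicated the relation can be in the computable copies of a structure, and the theorem of Ash and Nerode [1981] is the model for results in the converse direction. A single well-chosen copy, however, may do much better than the formula promises. This paper concerns a relation on linear orders whose natural definition is $\Pi_2$ but which, for a large class of orders, can be made computably enumerable (c.e.) by passing to another copy.

\medskip

A linear order $L$ with universe $\mathbb{N}$ is {\it computable} if $<_L$ is. The {\it block relation} $B_L(x,y)$ holds when only finitely many elements lie between $x$ and $y$. Its equivalence classes, the {\it blocks}, inherit an order from $L$, whose type is the {\it condensation-type} of $L$. We write $\eta$ for the type of the rationals. An interval (a convex subset) is {\it strongly $\eta$-like} if it has condensation-type $\eta$ and there is a finite bound on the sizes of its blocks.

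\medskip

Moses [2011] showed that the non-block relation $\neg B$ is c.e.\ in some computable copy of $L$ whenever $L$ is computable, has dense condensation-type, and has no infinite, strongly $\eta$-like interval. His proof is an infinite-injury construction on a $\Pi_2$ guessing tree with three kinds of branching. Harris [2015] gave another proof, through $\mathbf{0}'$-limitwise monotonic functions, for the case in which every block is finite. Closest to the present paper is Frolov's theorem (see Frolov [2012]) that a low linear order of condensation-type $\eta$ with no strongly $\eta$-like interval has a computable copy, as it is proved by Calvert, Frolov, Harizanov, Knight, McCoy, Soskova, and Vatev [2018, Section 3.1]. They use two finite-injury constructions. The first, relative to $\mathbf{0}'$, produces a $\Delta_2$ copy whose intervals are labeled with their sizes. The second, a general jump-inversion theorem, turns this into a computable copy, about whose non-block relation their statement makes no claim.

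\medskip

The proof below also has two halves, but neither is a priority argument. The new point is in the first half. We carry out an ordinary back-and-forth between the rationals and the blocks of $L$, using an oracle for the distances in $L$, so that no choice is ever withdrawn. Each choice is made large compared with the finite distances reported so far. A simulation that knows distances only up to $s$ then either reproduces a given choice or has $s$ too small for its error to matter. This observation takes the place of the requirements, the recovery from injury, the matching of previously built successor chains, and the inductive proof of convergence.

Three ingredients are borrowed. The passage through an intermediate $\mathbf{0}'$-effective description is as in the work of Frolov, Harris, and Calvert et al. The pair $u,v$ in step 1 is Moses's pair $p,q$, the `buffer pair' of Calvert et al. The second half adapts to two-sided, possibly infinite blocks the familiar way of building a computable order from a $\mathbf{0}'$-limitwise monotonic function on $\mathbb{Q}$; see Frolov and Zubkov [2009] and Kach and Turetsky [2010]. No result of these papers is assumed.

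\medskip

Moses applied his theorem to effective versions of the fact, due to Dushnik and Miller [1940], that a countably infinite linear order embeds non-trivially into itself. We recall these applications in the last section.

\heading{The Main Result}

\lead{THEOREM 1 (Moses)}

{\it Let $L$ be a computable linear order whose condensation-type is $\eta$ and in which no infinite interval is strongly $\eta$-like. Then $L$ is isomorphic to a computable linear order $M$ for which $\neg B_M$ is c.e.}

\lead{PROOF}

We first show that $L$ is isomorphic to a $\Sigma_2$ subset $S$ of $\mathbb{Q}\times\mathbb{Z}$, and then build $M$ from $S$. We use one textbook fact (see Soare [1987]): a set $S$ is c.e.\ in $\mathbf{0}'$ if and only if it is $\Sigma_2$, and in that case there is a computable sequence of finite sets $S_n$ such that $S$ consists of the objects that belong to $S_n$ for all but finitely many $n$.

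\sublead{Preliminary Definitions}

Order $\mathbb{Q}\times\mathbb{Z}$ lexicographically, and call $\{q\}\times\mathbb{Z}$ {\it column} $q$. Let $\den(q)$ be the denominator of $q$ in lowest terms.

For $x,y\in L$ let $\delta(x,y)\in\mathbb{N}\cup\{\infty\}$ be the number of elements strictly between $x$ and $y$. Write $x\ll y$ if $x<_L y$ and $\delta(x,y)=\infty$. For $s\in\mathbb{N}$ put
\[
\delta_s(x,y)=
\begin{cases}
\delta(x,y) & \text{if } \delta(x,y)\le s,\\
\infty & \text{otherwise.}
\end{cases}
\]
Since `$\delta(x,y)\ge n$' is $\Sigma_1$, the functions $\delta_s$ are $\mathbf{0}'$-computable, uniformly in $s$.

For $k\in\mathbb{Z}$ let $x[k]$ be the element exactly $k$ places to the right of $x$, if there is one; here $x[0]=x$, and negative $k$ count to the left. The $k$ for which $x[k]$ exists form an interval of $\mathbb{Z}$ containing $0$, which $k\mapsto x[k]$ maps isomorphically onto the block of $x$. Call $x$ {\it $t$-deep} if $x[k]$ exists whenever $|k|\le t$. Since $\mathbf{0}'$ decides whether two elements are adjacent, the relations `$x[k]$ exists' and `$x$ is $t$-deep' are c.e.\ in $\mathbf{0}'$. Moreover,
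\begin{equation}
\text{if $u\ll v$ then, for every $t$, some $t$-deep element lies between $u$ and $v$.}
\end{equation}
Indeed, the blocks strictly between those of $u$ and $v$ form an interval of condensation-type $\eta$. As this interval is not strongly $\eta$-like, it contains $2t+1$ consecutive elements, and the middle one is $t$-deep.

\sublead{The Construction}

{\it From $L$ to $S$.} The following algorithm has two oracles, $\mathbf{0}'$ and $\delta$. Starting from the empty map, it builds $f:\mathbb{Q}\to L$ by performing steps 1 and 2 alternately, all searches being conducted in a fixed effective manner. {\it At every moment, $t$ denotes the largest finite answer that the oracle $\delta$ has given so far} ($0$ if there has been none).

\begin{itemize}
\item[1:] (Forth.) Let $q$ be the first rational, in a fixed computable list of $\mathbb{Q}$, that is not in $\dom f$. Consulting $\delta$, find $u\ll v$ such that $f(p)\ll u$ for all $p<q$ in $\dom f$, and $v\ll f(p)$ for all $p>q$ in $\dom f$. Then, consulting only $\mathbf{0}'$, find a $t$-deep $x$ between $u$ and $v$. Set $f(q)=x$.

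\item[2:] (Back.) Consulting $\delta$, find the $\mathbb{N}$-least $x$ whose block does not meet the range of $f$. Then, without consulting $\delta$ again, find a rational $q\notin\dom f$ with $\den(q)>t$ such that sending $q$ to $x$ keeps $f$ order-preserving. Set $f(q)=x$.
\end{itemize}

Both steps preserve the property that $p<p'$ implies $f(p)\ll f(p')$. Every search therefore succeeds, because the condensation-type is $\eta$, because of (1), and because every open interval of $\mathbb{Q}$ contains rationals with arbitrarily large denominators. Step 1 makes $f$ total, and step 2 makes its range meet every block. So $f$ selects one element from each block, in order, and $(q,k)\mapsto f(q)[k]$ is an isomorphism from
\[
S=\{(q,k)\in\mathbb{Q}\times\mathbb{Z} : f(q)[k]\text{ exists}\}
\]
onto $L$. The blocks of $S$ are its intersections with the columns, and its intersection with column $q$ is an interval of that column containing $(q,0)$.

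\medskip

\noindent{\bf Claim:} {\it $S$ is c.e.\ in $\mathbf{0}'$.}

\medskip

Let $f_s$ be the partial map produced by the same algorithm when it is given $\delta_s$ in place of $\delta$. Such a run may choose badly, or search forever, but in any case $f_s(q)$ is a partial $\mathbf{0}'$-computable function of $s$ and $q$. So it suffices to show that $(q,k)\in S$ if and only if
\begin{equation}
\text{for some $s\ge\max(|k|,\den(q))$, $f_s(q)$ is defined and $f_s(q)[k]$ exists.}
\end{equation}
Fix $q$, and let $t$ have the value that it has in the true run at the moment when $f(q)$ is defined. Every answer given by $\delta$ up to that moment is either $\infty$ or at most $t$. If $s\ge t$ then $\delta_s$ gives the same answers, and the two runs coincide up to that moment. Hence
\[
f_s(q)=f(q)\quad\text{for all } s\ge t.
\]
Thus if $(q,k)\in S$, every sufficiently large $s$ witnesses (2). Conversely, let $s$ witness (2). If $s\ge t$ then $f(q)[k]=f_s(q)[k]$ exists. If $s<t$ then $\den(q)<t$, so $f(q)$ was defined in step 1 and is $t$-deep; since also $|k|<t$, again $f(q)[k]$ exists. This proves the Claim.

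\bigskip

{\it From $S$ to $M$.} By the Claim, $S$ has a computable approximation by finite sets $S_n$ as above. Call $(q,k)$ {\it supported at stage $n$} if $(q,j)\in S_n$ for every $j\ne0$ between $0$ and $k$ inclusive. At each stage the supported pairs in column $q$ form an interval containing $(q,0)$. Since $S$ has the same shape, a pair belongs to $S$ if and only if it is supported at all but finitely many stages.

At each stage finitely many natural numbers, the elements of $M$ so far, occupy distinct positions in $\mathbb{Q}\times\mathbb{Z}$, and they are ordered as their positions are. We begin with no elements, and at stage $n$ perform steps 3 and 4.

\begin{itemize}
\item[3:] As long as some element occupies an unsupported position, take one whose position $(q,k)$ has $|k|$ as large as possible. Necessarily $k\ne0$. If $k>0$, this is the greatest element in column $q$; move it to $(r,0)$, where $r>q$ is chosen so that no column in $(q,r]$ is occupied. If $k<0$, it is the least element in column $q$; move it to $(r,0)$, where $r<q$ is chosen so that no column in $[r,q)$ is occupied.

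\item[4:] On each supported, unoccupied position in $S_n$, place the least natural number not yet used.
\end{itemize}

\sublead{Final Verification}

\begin{itemize}
\item {\it $M$ is isomorphic to $L$.} Positions $(r,0)$ are always supported, so each element moves at most once; in particular, step 3 terminates. No move carries an element past another, so the order never changes. The final position of an element is supported at all later stages, and so lies in $S$. Conversely, a position in $S$ is, for all large $n$, both supported and in $S_n$; it is therefore eventually occupied by an element that never leaves. Sending each element to its final position is thus an isomorphism from $M$ onto $S$, and $S\cong L$.

\item {\it $M$ is computable.} Steps 3 and 4 use no oracle. As $S$ is infinite, every natural number is placed, and the order of two numbers is settled once both have been placed.

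\item {\it $\neg B_M$ is c.e.} Two elements lie in different blocks of $M$ exactly when their final positions lie in different columns. An element only ever moves to an empty column, so two elements that are once in different columns remain in different columns. Hence $\neg B_M(x,y)$ holds if and only if $x$ and $y$ occupy different columns at some stage.
\end{itemize}
\done

As in Moses [2011], first and last blocks are dealt with by padding.

\lead{THEOREM 1 EXTENDED (Moses)}

{\it Theorem 1 remains true if the condensation-type of $L$ is only assumed to be dense, with or without endpoints.}

\lead{PROOF}

A block is finite or of type $\omega$, $\omega^\star$ or $\omega^\star+\omega$, and so has a computable copy. If $L$ is a single block there is nothing to prove. Otherwise write $L=A+K+C$, where $A$ is the first block and $C$ the last, each taken to be empty if there is no such block. Form a computable order $L'$ by attaching a copy of $\mathbb{Q}\times\mathbb{Z}$ to the left of $L$ if $A\ne\emptyset$, and to the right if $C\ne\emptyset$. The blocks of $L$ remain blocks in $L'$, and $L'$ has condensation-type $\eta$. A strongly $\eta$-like interval of $L'$, being a union of finite blocks, would lie inside $L$. So Theorem 1 gives a computable copy $M'$ of $L'$ in which $\ll$ is c.e.

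Fix $a$ and $c$ in the images of $A$ and $C$ in $M'$. The image of $K$ is $\{x: a\ll x\ll c\}$, where the condition involving $a$ (or $c$) is omitted if $A$ (or $C$) is empty. This set is infinite, convex and c.e. Pulling the order back along a computable one-to-one enumeration of it gives a computable copy of $K$ with c.e.\ non-block relation. Attach computable copies of $A$ and $C$ at the ends. The additional non-block pairs are those whose members lie in different summands, and these form a computable set.
\done

Remarks on the proof: The purpose of $u$ and $v$ in step 1 is to guarantee that $x$ lies in a new block without any question about $x$ being put to $\delta$ once its depth has been fixed. Such a question might raise $t$ above that depth. Density supplies $u$ and $v$, and the absence of strongly $\eta$-like intervals supplies $x$; Moses [2011] points to examples showing that neither hypothesis can be dropped.

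The computability of $L$ was used in Theorem 1 only to see that $\mathbf{0}'$ computes $<_L$ and, uniformly, the functions $\delta_s$. This is equally true when $L$ is low. The same proof therefore gives the theorem of Frolov quoted in the Introduction, with a c.e.\ non-block relation in the computable copy.

\heading{Non-Trivial Self-Embeddings}

The applications in Moses [2011] depend only on the statement of Theorem 1 Extended. We include the first of them, with essentially his deduction, since its whole proof is now free of priority arguments.

\lead{COROLLARY 1 (Moses)}

{\it If $L$ is an infinite computable linear order, then some computable copy of $L$ admits a computable self-embedding other than the identity.}

\lead{PROOF}

If $L$ is a single block, use a shift of the standard copy of $\omega$, $\omega^\star$ or $\omega^\star+\omega$. If $a<_L b$ lie in adjacent blocks, then $[a,b]$ has type $\omega+n$, $n+\omega^\star$ or $\omega+\omega^\star$, with $n$ finite. Replace this interval by a standard copy, shift one of its infinite summands into itself, and fix everything else.

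In the remaining case the condensation-type is dense and infinite, and some computable copy has points $a\ll b$ such that $\ll$ is c.e.\ on $[a,b]$. If $L$ has a strongly $\eta$-like interval, with blocks of size at most $k$, take $a$ and $b$ inside it: there $x\ll y$ holds just when $x<_L y$ and $\delta(x,y)\ge k$. If not, apply Theorem 1 Extended. Starting from $a$ and $b$, repeatedly insert between each two neighboring chosen points $x\ll y$ a point $z$ with $x\ll z\ll y$. This computably embeds the dyadic rationals of $(0,1)$ into $(a,b)$. Composing with a computable embedding of the whole copy into those rationals gives a computable self-embedding that moves $a$.
\done

Moses's second application extends a theorem of Downey, Kastermans, and Lempp [2009]. It states that, for a computable linear order with dense condensation-type, having an infinite, strongly $\eta$-like interval is equivalent to having a computable non-trivial self-embedding in every computable copy. Its deduction from the theorem is a separate diagonalization, which we do not repeat.

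\heading{References}

\begin{itemize}

\item[] [1981] C.\ Ash and A.\ Nerode, {\it Intrinsically recursive relations}, in `Aspects of effective algebra', edited by J.N.\ Crossley, Upside Down A Book Company, 26--41

\item[] [2018] W.\ Calvert, A.\ Frolov, V.\ Harizanov, J.\ Knight, C.\ McCoy, A.\ Soskova, and S.\ Vatev, {\it Strong jump inversion}, J.\ Logic Comput.\ {\bf 28}, 1499--1522; arXiv:1808.07124

\item[] [2009] R.\ Downey, B.\ Kastermans, and S.\ Lempp, {\it On computable self-embeddings of computable linear orderings}, J.\ Symbolic Logic {\bf 74}, 1352--1366

\item[] [1940] B.\ Dushnik and E.\ Miller, {\it Concerning similarity transformations of linearly ordered sets}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 46}, 322--326

\item[] [2012] A.\ Frolov, {\it Low linear orderings}, J.\ Logic Comput.\ {\bf 22}, 745--754

\item[] [2009] A.\ Frolov and M.\ Zubkov, {\it Increasing $\eta$-representable degrees}, Math.\ Logic Quart.\ {\bf 55}, 633--636

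\item[] [2015] C.M.\ Harris, {\it On limitwise monotonicity and maximal block functions}, Computability {\bf 4}, 119--139

\item[] [2010] A.\ Kach and D.\ Turetsky, {\it Limitwise monotonic functions, sets, and degrees on computable domains}, J.\ Symbolic Logic {\bf 75}, 131--154

\item[] [2011] M.\ Moses, {\it The block relation in computable linear orders}, Notre Dame J.\ Formal Logic {\bf 52}, 289--305; arXiv:0904.4286

\item[] [1987] R.\ Soare, {\it Recursively enumerable sets and degrees}, Springer-Verlag, Berlin

\end{itemize}

\end{document}
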